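\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Matroid lifts and algebraic representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\!\setminus\!}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\maketitle

\begin{abstract}
Walsh showed how a matroid on the circuits of a matroid $M$ can be used to build a lift of $M$. Bernstein and Walsh proved that this construction produces the lift $K\del X$ of $K/X$ whenever $K$ is representable, and raised the question of whether it does so whenever $K$ is algebraic. We answer this for every field and every rank of lift. The answer is yes for lifts of rank at most two, and no for each larger rank in each positive characteristic. We also show that the construction succeeds for all series extensions of $K$ exactly when $K^*$ has an adjoint. It follows from the rank-two case that the generalized V\'amos matroids of Bernstein and Walsh are non-algebraic, and we determine exactly when their conjecture on relaxations of these matroids holds.

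Bernstein and Walsh also found the finite groups whose full gain graph has a non-elementary lift that respects balanced cycles. We determine all possible ranks of such lifts. Ranks above two occur only for elementary abelian groups and for groups of dilations of finite affine spaces.
\end{abstract}

\section{Introduction and preliminaries}

Let $K$ be a matroid and let $X\subseteq E(K)$. The matroid $L=K\del X$ is a \emph{lift} of $M=K/X$, and it is a \emph{rank-$k$ lift} when $r(L)-r(M)=k$. Crapo \cite{Crapo} and Brylawski \cite{Brylawski} gave a construction that produces all rank-$1$ lifts of $M$. Walsh \cite{Walsh} extended it to higher rank, and Bernstein and Walsh \cite{BW} reduced his hypothesis to the following one.

Write $\cC_M(Y)$ for the set of circuits of $M|Y$, and $\nu_M(Y)=|Y|-r_M(Y)$ for the nullity of $Y$. Sets $Y,Z$ form a \emph{modular pair} if $r_M(Y)+r_M(Z)=r_M(Y\cup Z)+r_M(Y\cap Z)$. For distinct circuits $C_1,C_2$ this says that $\nu_M(C_1\cup C_2)=2$. We call a matroid $N$ on the circuits of $M$ \emph{admissible} if $\{C_1,C_2\}$ spans $\cC_M(C_1\cup C_2)$ in $N$ for every such pair of circuits.

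\begin{thm}[{\cite[Theorem 2]{BW}, \cite{Walsh}}]\label{construction}
If $N$ is an admissible matroid on the circuits of $M$, then
$$Y\mapsto r_M(Y)+r_N(\cC_M(Y))$$
is the rank function of a rank-$r(N)$ lift $M^N$ of $M$.
\end{thm}

We say that the pair $(K,X)$ is \emph{constructible} if $K\del X=(K/X)^N$ for some admissible $N$. Walsh conjectured that this always holds up to isomorphism. Bernstein and Walsh disproved the conjecture with rank-$2$ lifts, but showed that $(K,X)$ is constructible when $K$ is representable (see the proof of \cite[Prop.~9]{BW}). They asked which other matroids $K$ satisfy the conjecture for all $X$ \cite[Question 16]{BW}, and suggested algebraic matroids as candidates. Our main result settles the algebraic case.

\begin{thm}\label{main}
Let $\bF$ be a field and let $k\ge 0$ be an integer. Consider the pairs $(K,X)$ for which $K$ is algebraic over $\bF$ and $K\del X$ is a rank-$k$ lift of $K/X$.
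\begin{enumerate}
\item If $k\le 2$ or $\bF$ has characteristic zero, then every such pair is constructible.
\item If $k\ge 3$ and $\bF$ has positive characteristic, then for some such pair there is no admissible $N$ with $(K/X)^N\cong K\del X$.
\end{enumerate}
\end{thm}

The new cases are those with $k\ge 2$ in positive characteristic, since a matroid that is algebraic in characteristic zero is representable \cite{Ingleton}.

Our second result answers \cite[Question 16]{BW} for classes of matroids closed under series extension, although not for each individual matroid. Here a \emph{series extension} of $K$ replaces the elements $e$ by disjoint nonempty sets $S_e$, and each circuit $C$ by $\cup_{e\in C}S_e$. In particular, $K$ is a series extension of itself. An \emph{adjoint} \cite{Cheung} of a matroid $P$ is a simple matroid $D$ with $r(D)=r(P)$ that admits an injective, inclusion-reversing map from the flats of $P$ to the flats of $D$ taking hyperplanes bijectively to points.

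\begin{thm}\label{adjoint}
The following are equivalent for a matroid $K$.
\begin{enumerate}[(a)]
\item $K^*$ has an adjoint.
\item $K^D$ is free for some admissible matroid $D$ on the circuits of $K$.
\item $(K',X)$ is constructible for each series extension $K'$ of $K$ and each $X\subseteq E(K')$.
\end{enumerate}
\end{thm}

Theorems \ref{main} and \ref{adjoint} give, in every positive characteristic, an algebraic matroid whose dual has no adjoint. This may be compared with the recent discovery of algebraic matroids with non-algebraic duals by Larson and Le \cite{LL}, which Grund \cite{Grund} extended to every positive characteristic. We do not use those results.

The counterexamples of Bernstein and Walsh are sparse paving matroids $K(r,t)$ of rank $r$ on $2t+2$ elements, defined for $4\le r\le 2t-2$. The smallest is the V\'amos matroid $K(4,3)$, which Ingleton and Main \cite{IM} showed to be non-algebraic. Bernstein and Walsh proved that each $K(r,t)$ is non-representable, and conjectured that relaxing any one circuit-hyperplane makes it representable \cite[Conj.~14]{BW}. Our third result strengthens their theorem and decides the conjecture for all parameters.

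\begin{thm}\label{excluded}
Let $4\le r\le 2t-2$. Then $K(r,t)$ is not algebraic over any field. Moreover:
\begin{enumerate}
\item If $5\le r\le 2t-3$ or $(r,t)=(4,3)$, then each matroid obtained from $K(r,t)$ by relaxing one circuit-hyperplane, and each proper minor of $K(r,t)$, is representable over every infinite field.
\item Otherwise, $K(r,t)$ and one of these relaxations both have the V\'amos matroid as a proper minor.
\end{enumerate}
\end{thm}

So in the first case $K(r,t)$ is an excluded minor both for representability over each infinite field and for the class of algebraic matroids. Lindstr\"om \cite{Lindstrom} had already shown that the latter class has infinitely many excluded minors. Mayhew, Newman, and Whittle \cite{MNW} proved an analogous result on the representability of relaxations of Kinser matroids.

Our last result concerns gain graphs. For a finite group $\Gamma$, the graph $K_n^\Gamma$ has vertex set $[n]$ and, for all $i<j$ and $\alpha\in\Gamma$, an edge $\alpha_{ij}$ directed from $i$ to $j$ with label $\alpha$. A cycle is \emph{balanced} if its labels multiply to the identity, where an edge traversed backwards contributes the inverse of its label. Let $\cM_{n,\Gamma}$ be the set of lifts of $M(K_n^\Gamma)$ in which the cycles that remain circuits are exactly the balanced ones.

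When $\Gamma$ is nontrivial, Zaslavsky's lift matroid \cite{Zaslavsky} is a rank-$1$ lift in $\cM_{n,\Gamma}$. For $j\ge2$, Walsh \cite[Theorem 3]{Walsh} found rank-$k$ lifts in $\cM_{n,\bZ_p^j}$ for all $1\le k\le j$. Bernstein and Walsh \cite[Theorems 6 and 19]{BW} showed that a rank-$k$ lift with $k\ge 2$ forces $\Gamma\cong\bZ_p^j$ when $n\ge 4$. When $n=3$, they showed that it forces $\Gamma$ to have a \emph{nontrivial partition}, meaning a cover by proper subgroups that pairwise intersect trivially, and that every such group has a rank-$2$ lift. They asked whether non-abelian groups allow higher ranks. The following gives all possible ranks.

\begin{thm}\label{groups}
Let $\Gamma$ be a finite group, let $n\ge 3$, and let $k\ge 2$. Then $\cM_{n,\Gamma}$ contains a rank-$k$ lift of $M(K_n^\Gamma)$ if and only if one of the following holds:
\begin{enumerate}
\item $\Gamma\cong\bZ_p^j$ for a prime $p$ and an integer $j\ge k$;
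\item $n=3$, $k=2$, and $\Gamma$ has a nontrivial partition;
\item $n=3$ and $\Gamma\cong\bF_q^d\rtimes A$, where $d\ge k-1$ and $A$ is a nontrivial subgroup of $\bF_q^\times$ acting by scalar multiplication.
\end{enumerate}
\end{thm}

Theorems \ref{adjoint}, \ref{main}, \ref{excluded}, and \ref{groups} are proved in Sections \ref{sec:adjoint}, \ref{sec:algebraic}, \ref{sec:relax}, and \ref{sec:gain}, respectively. Undefined terms are as in Oxley \cite{Oxley}. We will use the fact that $L$ is a lift of $M$ if and only if every flat of $M$ is a flat of $L$ \cite[Prop.~7.3.6]{Oxley}.

\section{Adjoints}\label{sec:adjoint}

Let $N$ be an admissible matroid on the circuits of $M$. Fundamental circuits with respect to a basis form a perfect collection in the sense of \cite{Walsh,BW}, so \cite[Prop.~8]{BW} gives the following.
\begin{enumerate}
\item[$(*)$] For each $Y\subseteq E(M)$, the fundamental circuits of $M|Y$ with respect to any one basis span $\cC_M(Y)$ in $N$.
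\end{enumerate}
We first record two consequences, which are also needed in the next section.

\begin{prop}\label{flats}
Let $N$ be admissible for $M$. Put $\Phi(Y)=\cl_N(\cC_M(Y))$, a flat of rank $\lambda(Y)=r_{M^N}(Y)-r_M(Y)$.
\begin{enumerate}[(i)]
\item If $\lambda(Y\cup Z)=\lambda(Z)$, then $\Phi(Y)\subseteq\Phi(Z)$.
\item If $Y,Z$ is a modular pair in $M$, then $r_N(\Phi(Y)\cup\Phi(Z))=\lambda(Y\cup Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
In (i), the flats $\Phi(Z)\subseteq\Phi(Y\cup Z)$ have the same rank, so they are equal. For (ii), extend a basis of $M|(Y\cap Z)$ to bases $B_Y$ of $M|Y$ and $B_Z$ of $M|Z$. By modularity, $B_Y\cup B_Z$ is a basis of $M|(Y\cup Z)$. Each of its fundamental circuits lies in $Y$ or in $Z$, so $\Phi(Y)\cup\Phi(Z)$ spans $\Phi(Y\cup Z)$ by $(*)$.
\end{proof}

The equivalence of (a) and (b) in Theorem \ref{adjoint} is mostly a translation of definitions, in line with the known connection between adjoints and derived matroids \cite{FJK}. The main point is that they imply (c).

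\begin{proof}[Proof of Theorem \ref{adjoint}]
Call a union of circuits of $K$ \emph{cyclic}. The cyclic sets are the complements of the flats of $K^*$, and they form a lattice graded by $\nu_K$. So an adjoint of $K^*$ is a simple matroid $D$ of rank $\nu_K(E(K))$ on the circuits of $K$, with an injective inclusion-preserving map $\psi$ from cyclic sets to flats of $D$ such that $\psi(C)=\{C\}$ for each circuit $C$.

Assume (a). Applying $\psi$ to a maximal chain through a cyclic set $Z$ shows that $r_D(\psi(Z))=\nu_K(Z)$. Also $\cC_K(Z)\subseteq\psi(Z)$. If $\nu_K(Z)\ge 2$, then $Z$ covers two distinct cyclic sets, and their images together span $\psi(Z)$. By induction, $\cC_K(Z)$ spans $\psi(Z)$. Hence $r_D(\cC_K(Y))=\nu_K(Y)$ for every $Y\subseteq E(K)$. As $D$ is simple, this implies that $D$ is admissible, and (b) follows.

Now assume (b), so that $r_D(\cC_K(Y))=\nu_K(Y)$ for all $Y$.

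\begin{claim}\label{closed}
$\cC_K(Y)$ is a flat of $D$ for each $Y\subseteq E(K)$.
\end{claim}
\begin{proof}
Let $C$ be a circuit with an element $e\notin Y$. The sets $C$ and $E(K)-e$ form a modular pair, and $\nu_K(E(K)-e)<\nu_K(E(K))$. By Proposition \ref{flats}(ii), $C$ is not spanned in $D$ by $\cC_K(E(K)-e)$, which contains $\cC_K(Y)$.
\end{proof}

It follows that $D$ is simple, and the map $\psi(Z)=\cC_K(Z)$ proves (a).

We next deduce (c). Condition (b) passes to restrictions of $K$. It also passes to series extensions, since these do not change the lattice of cyclic sets. So it suffices to show that $(K,X)$ is constructible. After deleting the elements of $X$ outside a basis of $K|X$, we may assume that $X$ is independent.

Let $M=K/X$ and $\cZ=\cC_K(E(M))$. For a circuit $C$ of $M$, let $\widehat C$ be the unique circuit of $K$ in $C\cup X$. Define a matroid $N$ on the circuits of $M$ by
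$$r_N(\cC')=r_D(\{\widehat C\colon C\in\cC'\}\cup\cZ)-r_D(\cZ).$$
Let $B$ be a basis of $M|Y$. The map $C\mapsto\widehat C$ takes the fundamental circuits of $B$ in $M|Y$ to those of $B\cup X$ in $K|(Y\cup X)$, and the latter span $\cC_K(Y\cup X)$ in $D$ by $(*)$. So the former span $\cC_M(Y)$ in $N$. A modular pair of circuits is the set of fundamental circuits of a basis of its union, so $N$ is admissible. We also obtain
$$r_N(\cC_M(Y))=r_D(\cC_K(Y\cup X)\cup\cZ)-r_D(\cZ).$$

To evaluate this, extend a basis of $K|Y$ to a basis $B'$ of $K|(Y\cup X)$, and apply $(*)$ to $B'$. The fundamental circuits of the elements of $Y-B'$ belong to $\cZ$. For $e\in X-B'$, the flat $\cC_K(E(K)-e)$ contains $\cZ$ and every fundamental circuit except that of $e$. Therefore
$$r_N(\cC_M(Y))=|X-B'|=|X|+r_K(Y)-r_K(Y\cup X)=r_K(Y)-r_M(Y),$$
and so $M^N=K\del X$.

Finally, assume (c). Form $K'$ by replacing each element $e$ by $\{e,e'\}$, and let $X$ be the set of new elements. Then $K'/X=K$ and $K'\del X$ is free, so (b) holds.
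\end{proof}

\section{The converse for algebraic matroids}\label{sec:algebraic}

In this section $K$ is algebraic over $\bF$. Its elements label members of an algebraically closed field $\Omega\supseteq\bF$, with repetition allowed, and $r_K(Y)$ is the transcendence degree of $\bF(Y)$ over $\bF$. Given $X$, we put $M=K/X$, $L=K\del X$, and $E=E(K)-X$. For $Y\subseteq E$ let
$$\lambda(Y)=r_L(Y)-r_M(Y)=\nu_M(Y)-\nu_L(Y)=r_K(X)+r_K(Y)-r_K(X\cup Y).$$
This function is nondecreasing by submodularity. If $C$ is a circuit of $M$, then either $\lambda(C)=0$ and $C$ is a circuit of $L$, or $\lambda(C)=1$ and $C$ is independent in $L$.

We begin with the positive result. Its proof uses coefficients of defining equations to find elements common to two fields. This idea goes back to the Ingleton--Main lemma \cite{IM} and its extension by Dress and Lov\'asz \cite{DL}.

\begin{prop}\label{rank two}
If $K$ is algebraic and $\lambda(E)\le 2$, then $(K,X)$ is constructible.
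\end{prop}
\begin{proof}
Regard $X$ as a point of $\Omega^{|X|}$, and let $T$ be a tuple of $|X|$ variables. For $Y\subseteq E$, let $\Omega_Y$ be the algebraic closure of $\bF(Y)$ in $\Omega$. Let $\fp_Y$ be the ideal of $\Omega[T]$ generated by the polynomials in $\Omega_Y[T]$ that vanish at $X$. Since $\Omega_Y$ is algebraically closed, $\fp_Y$ is prime, and its dimension is $r_K(X\cup Y)-r_K(Y)=r_K(X)-\lambda(Y)$. Thus
\begin{equation}\label{ideals}
\text{for $Y\subseteq Z$ we have $\fp_Y\subseteq\fp_Z$, with equality exactly when $\lambda(Y)=\lambda(Z)$.}
\end{equation}
Define a matroid $N$ on the circuits of $M$ by
$$r_N(\cC')=\min\bigl(2,\ |\{\fp_C\colon C\in\cC',\ \lambda(C)=1\}|\bigr).$$
Its loops are the circuits with $\lambda(C)=0$, and two non-loops are parallel when they have the same ideal.

\begin{claim}\label{parallel}
If a modular pair of circuits $C_1,C_2$ of $M$ is a parallel pair of $N$, then $\lambda(C_1\cup C_2)\le 1$.
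\end{claim}
\begin{proof}
Let $I=C_1\cap C_2$ and $\Omega'=\Omega_{C_1}\cap\Omega_{C_2}\supseteq\Omega_I$. Since $I$ is independent in $M$, we have $r_K(I)=|I|$ and $\lambda(I)=0$. Fix a monomial order. The reduced Gr\"obner basis of an ideal is unique and is unchanged by extending the field. So the reduced Gr\"obner basis of $\fp_{C_1}=\fp_{C_2}$ has its coefficients in $\Omega'$. Its members vanish at $X$, so $\Omega'=\Omega_I$ would give $\fp_{C_1}=\fp_I$, contrary to (\ref{ideals}). Hence $\Omega'$ has transcendence degree at least $|I|+1$ over $\bF$, and
$$r_K(C_1\cup C_2)\le |C_1|+|C_2|-(|I|+1)=|C_1\cup C_2|-1.$$
The claim follows because $r_M(C_1\cup C_2)=|C_1\cup C_2|-2$.
\end{proof}

We next show that $r_N(\cC_M(Y))=\lambda(Y)$ for all $Y\subseteq E$. If $\lambda(Y)=0$, then every circuit in $Y$ is a loop of $N$. If $\lambda(Y)=1$, then every non-loop $C\subseteq Y$ has $\fp_C=\fp_Y$ by (\ref{ideals}). Since $r(N)\le2$, this proves that $r_N(\cC_M(Y))\le\lambda(Y)$.

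For the reverse inequality, extend a basis $B$ of $M|Y$ to a basis $B'$ of $L|Y$. The $\lambda(Y)$ elements of $B'-B$ have fundamental circuits in $M$ with respect to $B$. These circuits are independent in $L$, so they are non-loops of $N$. If there are two of them, then they form a modular pair whose union is independent in $L$ and so has $\lambda$-value $2$. By Claim \ref{parallel} they are not parallel, as required.

It remains to check that $N$ is admissible. Let $C_1,C_2$ be a modular pair of distinct circuits and let $Y=C_1\cup C_2$. It suffices to show that $r_N(\{C_1,C_2\})$ is at least $\lambda(Y)=2-\nu_L(Y)$. If both circuits are loops of $N$, then $Y$ contains two circuits of $L$, so $\lambda(Y)=0$. If exactly one is a loop, then $\lambda(Y)\le 1$. If they are parallel, then Claim \ref{parallel} applies. Otherwise $r_N(\{C_1,C_2\})=2$.
\end{proof}

We now build the rank-$3$ example. It consists of a point $X$ in affine $3$-space, together with three surfaces and three curves through $X$. Two surfaces that share two of the curves will be forced to give the same point of $N$. The identity $(\xi-x)^p=\xi^p-x^p$ will then force two of these points to differ.

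\begin{defn}\label{example}
Let $\bF$ have characteristic $p>0$ and let $m=\binom{p+2}{2}$. Take elements $x$, $y$, and $a_{ij}$ (for $i,j\ge0$ with $i+j\le p$) that are algebraically independent over $\bF$. Define polynomials of degree at most $p$ in variables $\xi,\eta$ by
$$f_1=\sum_{i+j\le p}a_{ij}\xi^i\eta^j,\qquad f_0=f_1+(\xi-x)^{p-1}(\eta-y),\qquad f_2=f_1+(\xi-x)^p,$$
and let $z$ be their common value at $(x,y)$. Put $w_0=x$, $w_1=y$, and $w_2=y-x$. Define polynomials in a variable $\tau$ by
$$g_0=f_0(w_0,\tau),\qquad g_1=f_0(\tau,w_1),\qquad g_2=f_0(\tau,\tau+w_2).$$
Then $K_p$ is the algebraic matroid on the union of the following families:
\begin{enumerate}
\item $X=\{x,y,z\}$;
\item $S_0$, consisting of the $m$ coefficients of $f_0$;
\item $S_1=I\cup\{a_{00}\}$ and $S_2=I\cup\{a_{00}-x^p\}$, where $I=\{a_{ij}\colon (i,j)\ne(0,0)\}$;
\item $G_j$ for $j=0,1,2$, consisting of $w_j$ and the $p+1$ coefficients of $g_j$.
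\end{enumerate}
The families are labeled so as to be pairwise disjoint, except that $S_1\cap S_2=I$.
\end{defn}

The polynomials $g_0,g_1,g_2$ are the restrictions of $f_0$ to the lines
$$\ell_0\colon\xi=x,\qquad \ell_1\colon\eta=y,\qquad \ell_2\colon\eta-y=\xi-x.$$
We call $(i,j)$ \emph{incident} if $i=0$, $j=0$, or $i=j$. For each incident pair, $f_i$ agrees with $f_0$ on $\ell_j$.

\begin{prop}\label{rank three}
The matroid $K_p\del X$ is a loopless rank-$3$ lift of $K_p/X$, and $(K_p,X)$ is not constructible.
\end{prop}
\begin{proof}
We first verify the following table.
$$\begin{array}{l|c|c|c}
Y & r_L(Y) & r_M(Y) & \lambda(Y)\\ \hline
S_i & m & m-1 & 1\\
S_1\cup S_2 & m+1 & m-1 & 2\\
S_i\cup G_j \text{ with $(i,j)$ incident} & m+1 & m-1 & 2\\
G_j & p+2 & p & 2\\
G_0\cup G_j \text{ with $j\in\{1,2\}$} & 2p+3 & 2p & 3
\end{array}$$
All elements of $K_p$ lie in $\bF(S_1,x,y)$, which has transcendence degree $m+2$. This field is generated by the $m+2$ elements of $I\cup X$. So $X$ is independent, $r(M)=m-1$, and $I$ is a basis of $M$.

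For each $i$, the field $\bF(S_i)$ is generated by the coefficients of $f_i$. When $i=2$, this holds because $f_2=f_1+\xi^p-x^p$. The coefficients of $f_i-f_1$ lie in $\bF[x,y]$, so $S_i\cup\{x,y\}$ generates $\bF(S_1,x,y)$ and is a basis of $K_p$. This gives the first row. The next two rows follow from $\bF(S_1\cup S_2)=\bF(S_1,x^p)$ and, for incident $(i,j)$, from $\bF(S_i\cup G_j)=\bF(S_i,w_j)$.

For the last two rows, consider the $m$-dimensional space of polynomials in $\xi,\eta$ of degree at most $p$ over $\bF(x,y)$. Restriction to $\ell_j$ is a linear map of rank $p+1$ on this space. So the coefficients of $g_j$ are linearly independent linear forms in $S_0$, and are algebraically independent over $\bF(x,y)$. As $z$ is the value of $g_j$ at $x$ or at $y$, the sets $G_j$ and $G_j\cup X$ have ranks $p+2$ and $p+3$ in $K_p$. This gives the fourth row.

For $j\in\{1,2\}$, the kernel of simultaneous restriction to $\ell_0$ and $\ell_j$ consists of the multiples of the product of their equations. So this map has rank $m-\binom p2=2p+1$. The field $\bF(G_0\cup G_j)$ contains $x$, $y$, and $z$, and has transcendence degree $2p+1$ over $\bF(x,y)$. This gives the last row. Since $|X|=3$, it also shows that $\lambda(E)=3$. Each $S_i$ and $G_j$ is independent in $L$, so $L$ is loopless.

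Now suppose that $L=M^N$, and let $\Phi$ be as in Proposition \ref{flats}. Let $j\in\{1,2\}$. By the table, $G_0,G_j$ is a modular pair in $M$. By Proposition \ref{flats}(ii), the rank-$2$ flats $\Phi(G_0)$ and $\Phi(G_j)$ have a union of rank $3$, so their intersection has rank at most $1$. By Proposition \ref{flats}(i), this intersection contains the rank-$1$ flats $\Phi(S_0)$ and $\Phi(S_j)$. Therefore
$$\Phi(S_1)=\Phi(S_0)=\Phi(S_2).$$
However, $S_1,S_2$ is a modular pair in $M$, since $S_1\cap S_2=I$ spans $M$. Proposition \ref{flats}(ii) gives $r_N(\Phi(S_1)\cup\Phi(S_2))=\lambda(S_1\cup S_2)=2$, a contradiction.
\end{proof}

It remains to raise the rank and to pass from equality to isomorphism.

\begin{proof}[Proof of Theorem \ref{main}]
Part 1 follows from Proposition \ref{rank two} when $k\le2$, and from \cite{Ingleton} and \cite[Prop.~9]{BW} in characteristic zero.

For part 2, take the direct sum of $K_p$ with $k-3$ copies of $U_{1,2}$, and add one element of each copy to $X$. Then add parallel elements outside $X$ to obtain a matroid $K$ for which the sizes of the parallel classes $P_1,\dots,P_h$ of $L=K\del X$ are distinct powers of two. The matroid $K$ is algebraic over $\bF$, and $L$ is a loopless rank-$k$ lift of $M=K/X$.

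Suppose that $\sigma$ is an isomorphism from $M^N$ to $L$ for an admissible $N$. Each flat of $M$ is a flat of both $L$ and $M^N$. It is therefore a union of sets $P_i$, and also a union of sets $\sigma^{-1}(P_i)$. By uniqueness of binary expansions, the two unions use the same indices. Thus $\sigma$ fixes every flat of $M$ and is an automorphism of $M$. Then $N'=\sigma(N)$ is admissible and $M^{N'}=L$. Restricting $N'$ to the circuits contained in $E(K_p)-X$ contradicts Proposition \ref{rank three}.
\end{proof}

\section{Relaxations}\label{sec:relax}

We first recall the matroids $K(r,t)$, as members of a family that is closed under duality.

\begin{defn}
Let $4\le r\le 2t-2$ and $X=\{2t+1,2t+2\}$. For $i\in\bZ_t$, let $C_i=\{2i-1,2i,\dots,2i+r-4\}\subseteq[2t]$, with entries read modulo $2t$. Put
$$A_i=C_i\cup X\qquad\text{and}\qquad B_i=C_i\cup C_{i+1}.$$
Let $\cS$ be the cyclically ordered family $A_1,B_1,A_2,B_2,\dots,A_t,B_t$. For $\cR\subseteq\cS$, let $K(r,t;\cR)$ be the matroid on $[2t+2]$ whose bases are the $r$-element sets not in $\cS-\cR$.
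\end{defn}

Two members of $\cS$ share at most $r-2$ elements, as in \cite[Prop.~11]{BW}. So $K(r,t;\cR)$ is a sparse paving matroid whose circuit-hyperplanes are the members of $\cS-\cR$. The matroid $K(r,t)$ is $K(r,t;\{B_t\})$.

Let $s=2t+2-r$, so that $4\le s\le 2t-2$, and use primes for the sets defined with $s$ in place of $r$. Taking complements in $[2t+2]$ and then rotating $[2t]$ by $-r$ sends $B_i$ to $A_i'$ and $A_i$ to $B_{i-1}'$. If $\cR'$ is the image of $\cR$, then
\begin{equation}\label{dual}
K(r,t;\cR)^*\cong K(s,t;\cR').
\end{equation}

We will use Rado's theorem \cite{Rado} in the following form. One can choose linearly independent vectors, one from each member of a finite family of subspaces, if and only if for each $h$ any $h$ of the subspaces span a space of dimension at least $h$.

\begin{prop}\label{two relaxations}
Let $\cR$ consist of two members of $\cS$, exactly $a$ of which have the form $A_i$. Suppose that $s\ge t+\max(a,1)$, and that $r\ge5$ or $t=3$. Then $K(r,t;\cR)$ is representable over every infinite field $\bF$.
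\end{prop}
\begin{proof}
Removing $\cR$ splits the cycle $\cS$ into two arcs, one of which may be empty. Let $\cG$ consist of all $A_i\notin\cR$, together with all $B_i\notin\cR$ for which $A_i$ or $A_{i+1}$ is in $\cR$. Then
$$|\cG|\le (t-a)+2a\le s.$$
For $Y\subseteq[2t+2]$, view $\bF^Y$ as a coordinate subspace of $\bF^{2t+2}$. Choose linearly independent $u_1,u_2\in\bF^X$, each with support $X$. For members of $\cG$, define $U(B_i)=\bF^{B_i}$, and $U(A_i)=\bF^{C_i}+\bF u_\ell$ when $A_i$ lies in the $\ell$th arc.

Consider the $s\times(2t+2)$ matrices with one row from $U(G)$ for each $G\in\cG$ and with $s-|\cG|$ unrestricted rows. For an $r$-element set $Y$, let $\Delta_Y$ be the maximal minor on the columns outside $Y$. This is a polynomial function on the vector space of such matrices. We will show that $\Delta_Y$ vanishes identically if and only if $Y\in\cS-\cR$. Since $\bF$ is infinite, some such matrix then represents $K(r,t;\cR)^*$, which suffices.

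If $Y\in\cG$, then the row for $Y$ is zero outside $Y$. Any other $Y\in\cS-\cR$ is a set $B_i$ for which $A_i$ and $A_{i+1}$ lie in a common arc. Outside $Y$, the rows for $A_i$ and $A_{i+1}$ are then multiples of the same $u_\ell$. In both cases $\Delta_Y=0$.

Now fix an $r$-element set $Y\notin\cS-\cR$. Let $\cJ\subseteq\cG$ be nonempty, and let $\delta$ be the dimension of the image of $\sum_{G\in\cJ}U(G)$ in $\bF^{2t+2}/\bF^Y$. By Rado's theorem it suffices to prove that $\delta\ge|\cJ|$, since the unrestricted rows can then complete a basis of this quotient.

Let $I$ be the set of $i$ for which $\cJ$ contains $B_{i-1}$, $A_i$, or $B_i$, and let $Z=\cup_{i\in I}C_i$. Let $d\in\{0,1,2\}$ be the number of arcs containing some $A_i\in\cJ$. Then
\begin{equation}\label{delta}
\delta=|Z-Y|+\min(d,|X-Y|)\ge |Z|+d-r.
\end{equation}

Case 1: $Z=[2t]$. Then $\delta\ge s-2+d$, which is enough if $d=2$. If $d=0$, then $|\cJ|\le 2a\le s-2$; here we use that $s\ge4$, and that $a=2$ forces $t\ge r\ge4$ and so $s\ge6$. Suppose that $d=1$ and $|\cJ|\ge s$. Then $a\ge1$, $\cJ=\cG$, and $|\cG|=t+a$. Choose $A_i\in\cR$. Equality in the bound on $|\cG|$ implies that none of $A_{i-1},B_{i-1},B_i,A_{i+1}$ is in $\cR$. So $A_{i-1}$ and $A_{i+1}$ lie in different arcs, contrary to $d=1$.

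Case 2: $Z\ne[2t]$. Cut the cyclic order of $[2t]$ at a point outside $Z$. The sets $C_i$ with $i\in I$ become intervals of length $r-2$ whose left ends differ by nonzero even numbers. So $|Z|\ge r-2+2(|I|-1)$, and
$$\delta\ge 2|I|-4+d.$$
Let $b$ be the number of sets $B_i$ in $\cJ$, and let $c$ be the number of $i\in I$ with $A_i\in\cR$. Since $I\ne\bZ_t$ we have $b\le|I|-1$, and the definition of $\cG$ gives $b\le 2c$. Hence
$$|\cJ|\le |I|-c+b\le |I|+\lfloor(|I|-1)/2\rfloor.$$

First suppose that $d=0$, so $|\cJ|=b\le|I|-1$. If $|I|\ge3$, this is at most $2|I|-4$. Otherwise $\cJ=\{B_i\}$ for some $i$, and $\delta\ge1$ because $Y\ne B_i$. We may therefore assume that $d\ge1$.
\begin{itemize}
\item If $|I|\ge4$, then $|\cJ|\le 2|I|-3\le\delta$.
\item If $|I|=3$, then $\delta\ge 2+d\ge3$ and $|\cJ|\le4$. If $|\cJ|=4$, then $b=2$ and $c=1$, so $\cJ=\{A_{i-1},B_{i-1},B_i,A_{i+1}\}$ for some $A_i\in\cR$. Then $d=2$ and $\delta\ge4$.
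\item If $|I|=2$, then $|\cJ|\le2$, and by (\ref{delta}) we may assume that $d=1$ and $|Z|=r$. Since $r\ge5$ or $t=3$, we have $I=\{i,i+1\}$ and $Z=B_i$ for some $i$. Either $B_i\in\cJ$, or $A_i$ and $A_{i+1}$ lie in a common arc. In both cases $B_i\notin\cR$, so $Y\ne B_i$. Thus $|B_i-Y|\ge1$, and $|B_i-Y|\ge2$ if $X\subseteq Y$. Now (\ref{delta}) gives $\delta\ge2$.
\item If $|I|=1$, then $\cJ=\{A_i\}$ for some $i$, and $\delta\ge1$ because $Y\ne A_i$.
\end{itemize}
So $\delta\ge|\cJ|$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excluded}]
The matroid $K(r,t)\del X$ is a rank-$2$ lift of $K(r,t)/X$, and $(K(r,t),X)$ is not constructible by \cite[Theorem 12]{BW}. So $K(r,t)$ is not algebraic, by Proposition \ref{rank two}.

Suppose that $5\le r\le2t-3$ or $(r,t)=(4,3)$. Relaxing a circuit-hyperplane $H$ gives $K(r,t;\{B_t,H\})$. If $r\le t+1$, then $s\ge t+1$ and Proposition \ref{two relaxations} applies with $a\le1$. If $r\ge t+2$, then the dual has rank $s\ge5$ and corank at least $t+2$, so by (\ref{dual}) the proposition applies to the dual. Thus each of these relaxations is representable over every infinite field.

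Each element $e$ lies in some circuit-hyperplane $H$ of $K(r,t)$ and avoids another one, $H'$. Relaxing a circuit-hyperplane changes the rank of no other set. So relaxing $H$ does not change $K(r,t)\del e$, and relaxing $H'$ does not change $K(r,t)/e$. This proves part 1.

In the remaining cases $t\ge4$ and $r\in\{4,2t-2\}$. For each $\cR\subseteq\{A_t,B_t\}$, the restriction of $K(4,t;\cR)$ to $[6]\cup X$ has exactly the circuit-hyperplanes $A_1,B_1,A_2,B_2,A_3$, so it is the V\'amos matroid. When $r=4$, this applies to $K(r,t)$ and its relaxation at $A_t$. When $r=2t-2$, it applies by (\ref{dual}) to the duals of $K(r,t)$ and of its relaxation at $A_1$. The V\'amos matroid is isomorphic to its dual, so part 2 follows.
\end{proof}

\section{Gain graphs}\label{sec:gain}

Let $\ep$ be the identity of $\Gamma$, and let $E_\ep$ be the set of edges of $K_n^\Gamma$ labeled by $\ep$. For $i>j$ we put $\alpha_{ij}=(\alpha^{-1})_{ji}$, so the balanced triangles are the sets $\{\alpha_{ij},\beta_{jl},(\alpha\beta)_{il}\}$. For $S\subseteq\Gamma$ we write $S_{ij}=\{\alpha_{ij}\colon\alpha\in S\}$.

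We first turn a lift into a matroid on the group itself. The assertions below about loops and subgroups are essentially \cite[Lemmas 19 and 20]{Walsh}.

\begin{prop}\label{group matroid}
Let $n\ge3$, and let $M\in\cM_{n,\Gamma}$ be a rank-$k$ lift. Then there is a rank-$k$ matroid $Q$ on $\Gamma$ whose only loop is $\ep$ and whose flats are subgroups. If $n=3$, then conjugation by each element of $\Gamma$ is an automorphism of $Q$.
\end{prop}
\begin{proof}
Forests are independent in $M$ and all cycles in $E_\ep$ are circuits, so $r_M(E_\ep)=n-1$. Define $Q$ by
$$r_Q(S)=r_M(S_{12}\cup E_\ep)-(n-1).$$
If $\alpha\ne\ep$, then $\alpha_{12}$ forms an unbalanced cycle with a Hamiltonian path in $E_\ep$. This cycle is independent in $M$, so $\alpha$ is not a loop of $Q$.

Let $F$ be a flat of $M$ containing $E_\ep$, and let $H(i,j)=\{\alpha\colon\alpha_{ij}\in F\}$. Balanced triangles give $H(i,j)H(j,l)\subseteq H(i,l)$ for distinct $i,j,l$. All of these sets contain $\ep$, so they are all equal to a single set $H$ with $HH\subseteq H$. Hence the flats of $Q$ are subgroups. Also, $H(1,2)=\Gamma$ implies $F=E(M)$, so $r(Q)=k$.

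Now let $n=3$. The three parallel classes of the graph are flats of $M$. The sets $S_{12}\cup\{\beta_{23}\}$ and $(S\beta)_{13}\cup\{\beta_{23}\}$ have the same closure, and $\beta_{23}$ is spanned by neither $S_{12}$ nor $(S\beta)_{13}$. So $r_M(S_{12})=r_M((S\beta)_{13})$ for all $\beta$. In the same way, $r_M(S_{23})=r_M((\alpha S)_{13})$ for all $\alpha$. Thus $r_M(S_{12})=r_M(S_{13})$, and this number is unchanged by left and right translations of $S$. Since $r_Q(S)=r_M((S\cup\{\ep\})_{12})-1$, conjugation preserves $r_Q$.
\end{proof}

We next find the groups that carry such a matroid of rank at least three. The last step is the classical argument that the kernel of a translation plane is a division ring; see Andr\'e \cite{Andre}. We use more than once that a group is generated by the complement of any proper subgroup.

\begin{prop}\label{classification}
Let $Q$ be a matroid of rank $k\ge3$ on a finite group $\Gamma$. Suppose that $\ep$ is its only loop, its flats are subgroups, and it is invariant under conjugation. Then either $\Gamma\cong\bZ_p^j$ with $j\ge k$, or $\Gamma\cong\bF_q^d\rtimes A$, where $d\ge k-1$ and $A$ is a nontrivial group of scalars.
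\end{prop}
\begin{proof}
Call the rank-$1$ flats of $Q$ \emph{points}. They are nontrivial subgroups that cover $\Gamma$, pairwise intersect trivially, and are permuted by conjugation.

\begin{claim}\label{normalizer}
A point $A$ that is not normal in $\Gamma$ is its own normalizer. Consequently, $A$ contains the centralizer of each of its non-identity elements.
\end{claim}
\begin{proof}
Let $H\ne\Gamma$ be the normalizer of $A$, and suppose that $h\in H-A$. For each $g\notin H$, the rank-$2$ flat $\cl_Q(A\cup\{g\})$ is a subgroup, so it contains the point $g^{-1}Ag\ne A$. Thus
$$\cl_Q(A\cup\{g\})=\cl_Q(A\cup g^{-1}Ag).$$
Replacing $g$ by $hg$ leaves the right side unchanged. So this flat contains both $g$ and $hg$. It therefore contains $h$, and equals $\cl_Q(A\cup\{h\})$. We have shown that the subgroup $\cl_Q(A\cup\{h\})$ contains $\Gamma-H$. Then it is $\Gamma$, contrary to $k\ge3$.

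If $g$ commutes with a non-identity element of $A$, then the points $A$ and $g^{-1}Ag$ intersect nontrivially. So they are equal, and $g\in A$.
\end{proof}

Let $V$ be the union of $\{\ep\}$ and the normal points. Distinct normal points commute elementwise, as they intersect trivially. If $u$ and $v$ are non-identity elements of distinct normal points, then $uv\ne\ep$ commutes with $u$, so $uv$ lies in a normal point by Claim \ref{normalizer}. Hence $V$ is a normal subgroup.

If $V=\Gamma$, put $A=\{\ep\}$. Otherwise let $A$ be a non-normal point. By Claim \ref{normalizer}, its conjugates contain exactly $|\Gamma|-|\Gamma|/|A|\ge|\Gamma|/2$ non-identity elements. This leaves no room for a second conjugacy class of non-normal points, so $|V|=|\Gamma|/|A|$. In both cases $\Gamma=V\rtimes A$, and so $V\cup A$ spans $Q$. Thus $r_Q(V)\ge k-1\ge2$, and $r_Q(V)=k$ if $A$ is trivial.

Each point $P\subseteq V$ is therefore a proper subgroup of $V$. It centralizes the generating set $V-P$, so $V$ is abelian. Write $V$ additively, and let $R$ be the ring of endomorphisms of $V$ that map each point in $V$ into itself.

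Suppose that $\varphi\in R$ kills a nonzero element $u$ of a point $P$. For $v\in V-P$, the elements $v$ and $u+v$ lie in distinct points. Both points contain $\varphi(v)=\varphi(u+v)$, so $\varphi(v)=0$. Hence $\varphi=0$. All nonzero elements of $R$ are thus injective, so $R$ is a finite ring without zero divisors. By Wedderburn's theorem it is a field $\bF_q$.

Now $V\cong\bF_q^d$ for some $d$, and the points in $V$ are subspaces. A flat of $Q$ containing a vector space basis of $V$ contains $V$, so $d\ge r_Q(V)$. If $A$ is trivial, we have the first outcome. Otherwise conjugation defines a homomorphism $A\to\bF_q^\times$. It is injective by Claim \ref{normalizer}, and we have the second outcome.
\end{proof}

The lifts for these semidirect products come from matrices. The association between such matrices and gain graphs over $\bF^d\rtimes\bF^\times$ appears in work of Walsh on lifts of frame matroids \cite[Section 7.2]{WalshQuotient}.

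\begin{prop}\label{dilations}
Let $\Gamma=\bF_q^d\rtimes A$ for a nontrivial subgroup $A$ of $\bF_q^\times$, and let $2\le k\le d+1$. Then $\cM_{3,\Gamma}$ contains a rank-$k$ lift.
\end{prop}
\begin{proof}
The group law is $(v,a)(w,b)=(v+aw,ab)$. Let $\bF=\bF_{q^d}$. Since $1\le k-1\le d$, there is an $\bF_q$-linear injection $\theta\colon\bF_q^d\to\bF^{k-1}$ whose image contains the standard basis. For $i<j$, assign to the edge $(v,a)_{ij}$ the vector
$$(e_i-ae_j,\ \theta(v))\in\bF^3\oplus\bF^{k-1},$$
where $e_1,e_2,e_3$ is the standard basis of $\bF^3$. Let $M$ be the resulting vector matroid. It is simple, so no $2$-edge cycle is a circuit.

Each parallel class of the graph is the set of edges whose vectors vanish in one coordinate of $\bF^3$. So all flats of $M(K_3^\Gamma)$ are flats of $M$, and $M$ is a lift. The vectors with $v=0$ span $\bF^3$ because $A$ is nontrivial. By the choice of $\theta$, it follows that $r(M)=k+2$.

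Finally, consider a triangle $\{(v,a)_{12},(w,b)_{23},\gamma_{13}\}$. The coordinates of $e_1$ and $e_2$ show that any linear dependence has coefficients proportional to $(1,a,-1)$. These coefficients give a dependence exactly when $\gamma=(v+aw,ab)$, that is, when the triangle is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
In the three listed cases, the lift is provided by \cite[Theorem 3]{Walsh}, \cite[Theorem 19]{BW}, and Proposition \ref{dilations}, respectively.

Conversely, suppose that $\cM_{n,\Gamma}$ contains a rank-$k$ lift, and let $Q$ be as in Proposition \ref{group matroid}. If $n\ge4$, then $\Gamma\cong\bZ_p^j$ by \cite[Theorem 6]{BW}. A maximal chain of flats of $Q$ is a chain of subgroups of length $k$, so $j\ge k$. If $n=3$ and $k=2$, then the rank-$1$ flats of $Q$ form a nontrivial partition. If $n=3$ and $k\ge3$, then Proposition \ref{classification} applies.
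\end{proof}

So non-abelian groups do allow lifts of arbitrarily large rank. However, Bernstein and Walsh expected a rank above two whenever the group cannot be generated by two elements, and that condition is not sufficient. For an odd prime $p$, take the direct product of $\bZ_p^j$ with the non-abelian group of order $p^3$ and exponent $p$. This group needs $j+2$ generators and is partitioned by its subgroups of order $p$. By Theorem \ref{groups}, it has no rank-$k$ lift with $k\ge3$.

\end{document}
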